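\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\begin{document}

\title[On the Littlewood--Richardson rule for $\gl(m|n)$]{On the Littlewood--Richardson rule for $\gl(m|n)$ and the walled Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two cancellation-free multiplicity formulas over the complex field. The first gives the composition factors of the tensor product of any two simple modules for the general linear supergroup. The second gives the composition factors of the restriction of any simple module for the walled Brauer algebra to a product of two smaller walled Brauer algebras. Both are expressed in terms of walks, $\mathfrak{sl}_3$-webs and cap diagrams.
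\end{abstract}

\section{Introduction}

\subsection{} The Littlewood--Richardson rule decomposes tensor products of simple modules for the general linear group. Through Schur--Weyl duality it also decomposes restrictions of Specht modules to Young subgroups. Sergeev \cite{Se} and Berele and Regev \cite{BR} showed that the same rule governs the summands of $V^{\otimes r}$, where $V$ is the natural module for the Lie superalgebra $\gl(m|n)$.

Once the dual of $V$ is allowed, the symmetric group gives way to the walled Brauer algebra $B_{r,s}(\delta)$ with $\delta=m-n$, and semisimplicity is lost on both sides. The simple characters are known: see \cite{Sa,B,BS4} for $\gl(m|n)$ and \cite{CD} for $B_{r,s}(\delta)$. They are alternating sums of standard characters, so the formulas they give for tensor products and restrictions involve cancellation.

We work over $\mathbb C$ with $\delta\in\ZZ$. All weights are integral, and we ignore parity shifts.

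\subsection{} Our first objective is a Littlewood--Richardson rule for all finite-dimensional simple $\gl(m|n)$-modules. Comes and Wilson \cite{CW} gave an algorithm, involving subtraction, for tensor products of summands of $V^{\otimes r}\otimes (V^*)^{\otimes s}$. Heidersdorf \cite{H} applied it to projective modules and to certain simple ones. Heidersdorf and Weissauer \cite{HW} treated a family which includes the maximally atypical simple $\gl(2|2)$-modules. For unitarisable modules see \cite{CLZ}. To our knowledge, no rule without cancellation was known in general.

We prove, for arbitrary $m$, $n$ and arbitrary degrees of atypicality, a formula
\begin{equation}\label{intro}
[L(\mu)\otimes L(\nu):L(\kappa)]=2^{-d}\sum_S \wt(S)\,\langle W_S^\kappa\rangle_{\mu,\nu}
\end{equation}
(Theorems \ref{main} and \ref{super}). The sum runs over walks defined by explicit local moves, and $d$ counts certain labels $\times$ in weight diagrams. The weight $\wt(S)$ is a product of factors $\frac12,\frac13,\frac23$. Each walk draws a planar web $W_S^\kappa$, and the non-negative integer $\langle W_S^\kappa\rangle_{\mu,\nu}$ counts the ways in which this web reduces to the cap diagrams of $\mu$ and $\nu$. We prove (\ref{intro}) first for the parabolic category $\mathcal O$ of $\gl(r)\oplus\gl(s)\subset\gl(r+s)$, with no unitarity assumption, and then transfer it by super duality \cite{CWZ,CL}.

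\subsection{} De Visscher and Martin \cite{DM} used cap diagrams to describe the restriction of each simple module for the Brauer algebra $B_n(\delta)$ to $B_{n-1}(\delta)$. Our second objective is to pass, for the walled Brauer algebra, from the removal of one strand to an arbitrary splitting of the strands. We show that (\ref{intro}) gives the composition factors of the restriction of every simple module along
$$B_{r_1,s_1}(\delta)\otimes B_{r_2,s_2}(\delta)\hookrightarrow B_{r_1+r_2,s_1+s_2}(\delta).$$
Equivalently, it decomposes every tensor product of indecomposable objects in Deligne's category $\underline{\rm Rep}(GL_\delta)$ (Theorem \ref{walled}). On the way we obtain the branching rule from $\gl(m|n)$ to $\gl(m_1|n_1)\oplus\gl(m_2|n_2)$ (Theorem \ref{levi}).

Unlike \cite{DM}, we do not determine Loewy structures. We also leave open the corresponding problems for the unwalled Brauer algebra and the orthosymplectic supergroups.

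\subsection{} Webs and their reduction rules are due to Kuperberg \cite{Ku}, and we draw them as ladders following \cite{CKM}. Their relation with products of three determinants was developed by Pylyavskyy \cite{P} and by Fraser, Lam and Le \cite{FLL}, after work of Rhoades and Skandera \cite{RS} on products of two. For two determinants, Nguyen and Pylyavskyy \cite{NP} found a Littlewood--Richardson rule compatible with Temperley--Lieb diagrams. A different use of $\mathfrak{sl}_3$ underlies the classical puzzle rule \cite{KZ}. Our proof is a form of the reflection principle for walks in a Weyl chamber \cite{GZ}. The new feature is that some walks survive on reaching a wall, and we determine their contribution exactly.

\subsection{Structure of the paper.} Section 2 defines the walks. Section 3 recalls weight diagrams and cap diagrams, and shows how to read cap diagrams from a web. Section 4 proves the rule in category $\mathcal O$. Section 5 deduces the results for $\gl(m|n)$ and for the walled Brauer algebra.

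\section{Geometrical setting}

\subsection{States and moves.}
Fix $N\geq1$. A \emph{state} is a pair $(p,f)$ with $p\in\ZZ^N$ and $f\in\{0,1,2,3\}^N$. We picture $N$ horizontal lines, numbered upwards, and call $f_i$ the \emph{load} of line $i$. Each move below comes with a weight and with a symbol, its \emph{rung}, which is used in Section 3.4.

\begin{defn}\label{moves}
Let $1\leq i<N$. The \emph{type} of a state at $i$ is
$$(a,b,g)=(f_i,\ f_{i+1},\ p_{i+1}-f_{i+1}-p_i).$$
The types $(3,0,1)$ and $(2,1,0)$ are \emph{special}, and all others are \emph{ordinary}. The \emph{moves at $i$} are as follows.

(i) Suppose that the type is ordinary. If $g=0$ and $a>b$ there is no move. Otherwise there is one move for each $0\leq k\leq\min(a,3-b)$ such that
$$g'=g-a+b+k\geq0.$$
It replaces $(f_i,f_{i+1})$ by $(a-k,b+k)$ and adds $a-k$ to $p_i$, so that afterwards $p_{i+1}-p_i=g'$. Its rung is $E^{(k)}$. Its weight is $g/(a-b)$ if $g>0=g'$, and $1$ otherwise.

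(ii) Suppose that the type is special, so that $p_{i+1}=p_i+1$. The state is \emph{blocked} if
$$\big(p_{i+2}=p_{i+1}\text{ and }f_{i+2}\leq1\big)\quad\text{or}\quad\big(p_{i-1}=p_i\text{ and }f_{i-1}\geq2\big),$$
where a condition on a non-existent line is false. A blocked state has no move. Otherwise there are three \emph{special moves}:
$$\begin{array}{c|c|c|c}
\text{new }(f_i,f_{i+1})&\text{added to }(p_i,p_{i+1})&\text{weight}&\text{rung}\\ \hline
(0,3)&(0,0)&1&E^{(3)}\\
(1,2)&(1,0)&1/3&E^{(2)}\\
(2,1)&(1,1)&1/3&E^{(1)}
\end{array}$$
For type $(2,1,0)$ the rung is preceded by a rung $F$. We call the third move a \emph{rebound}.
\end{defn}

A move at $i$ never increases $f_i$. We call the decrease in $f_i$ its \emph{transfer}.

\subsection{Walks.}
Fix weakly increasing sequences $\bar\mu,\bar\nu,\bar\kappa\in\ZZ^N$.

\begin{defn}
A \emph{step} from time $t-1$ to time $t$ has three stages. First add $f_N$ to $p_N$. Next make moves at $N-1,N-2,\ldots,1$, in this order. Finally make one \emph{insertion} for each occurrence of $t$ in $\bar\kappa$. An insertion adds $1$ to $f_1$, and is impossible if $f_1=3$.

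A \emph{partial walk} is a sequence of steps, the last possibly incomplete, which starts at some time $t_0<\bar\kappa_1$ in the state
$$p_i=t_0+\bar\mu_i,\qquad f_i=1\qquad(1\leq i\leq N).$$
It is a \emph{walk} if it ends at some time $T\geq\bar\kappa_N$ in the state
$$p_i=2T-\bar\nu_{N+1-i},\qquad f_i=2\qquad(1\leq i\leq N).$$
The weight $\wt(S)$ of a walk $S$ is the product of the weights of its moves.
\end{defn}

A walk can be prolonged at either end by steps in which every move has $k=0$. This does not change its weight. We identify a walk with its prolongations, and write $\Omega(\bar\mu,\bar\nu,\bar\kappa)$ for the resulting set.

\subsection{Some properties of walks.}
The first lemma shows that walks stay in the closure of a Weyl chamber.

\begin{lem}\label{gaps}
In a partial walk, whenever a move is due, the type $(a,b,g)$ satisfies $g\geq0$ or equals $(1,2,-1)$. At the end of each step we have $p_1\leq\cdots\leq p_N$.
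\end{lem}

\begin{proof}
Define the \emph{gap} $g_j$ to be $p_{j+1}-p_j$, except when the move at $j$ is due, when it is $p_{j+1}-f_{j+1}-p_j$. Between consecutive moves at $j$ there is one move at $j-1$ and then one at $j+1$ (when these indices exist). Definition \ref{moves} gives the following facts.

(a) The gap $g_j$ changes only through moves at $j$ and rebounds at $j\pm1$. Each such rebound lowers it by $1$.

(b) A special move at $j-1$ requires $f_j\leq1$, and a rebound there leaves $f_j=1$. A special move at $j+1$ requires $f_{j+1}\geq2$, and a rebound there leaves $f_{j+1}=2$.

(c) A rebound at $j$ leaves $(f_j,f_{j+1})=(2,1)$ and $g_j=1$. By (a) and (b), we still have $g_j=1$ when the next move at $j$ is due.

(d) A move at $j$ leaves $g_j\geq0$. Call it \emph{tight} if it leaves $g_j=0$ and $f_j<f_{j+1}$. A tight move leaves $(f_j,f_{j+1})=(1,2)$. It is either the second special move or a move from type $(1,2,-1)$.

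We claim that the moves at $j-1$ and $j+1$ which follow a tight move at $j$ are not special. By (d), such a special move would have type $(2,1,0)$. We use induction along the partial walk.

\textbf{Case 1.} The tight move has type $(1,2,-1)$. Then the preceding moves at $j-1$ and $j+1$ were both rebounds, and the claim follows from (c).

\textbf{Case 2.} The tight move is special. If the move at $j-1$ had type $(2,1,0)$, the tight move would have been blocked. Now consider $g_{j+1}\geq0$ just before the tight move, when $f_{j+1}\leq1$. If it were $0$, the absence of blocking would give $f_{j+2}\geq2$. The move just made at $j+1$ would then be tight and followed by a special move at $j$, contrary to the inductive hypothesis. So $g_{j+1}\geq1$. It can fall to $0$ only through a rebound at $j+2$, which leaves $f_{j+2}=2$. Hence the next move at $j+1$ does not have type $(2,1,0)$. This proves the claim.

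Suppose that a rebound at $j-1$ is made when $g_j=0$. As it is not blocked, we have $f_j\leq1<f_{j+1}$. So the preceding move at $j$ was tight, contradicting the claim. Thus $g_j\geq0$ at the end of every step.

Suppose that a rebound at $j+1$ is made when $g_j=0$. Again $f_j\leq1<f_{j+1}$. Since the preceding move at $j$, the load $f_{j+1}$ has not changed and $f_j$ has not decreased. That move was not tight, so it left $g_j>0$. Hence there was a rebound at $j-1$ in between, and by (b) the next type at $j$ is $(1,2,-1)$.
\end{proof}

\begin{lem}\label{long}
Fix $t_0$. If $T$ is sufficiently large, then every partial walk from time $t_0$ to time $T$ ends either with $f=(2,\ldots,2)$, or with $f_1+\cdots+f_j<2j$ for some $j$.
\end{lem}

\begin{proof}
Put $F_j=f_1+\cdots+f_j$ and $P_j=p_1+\cdots+p_j$. The total transfer at any index is at most $2N$. After the last insertion, $F_N=2N$ and each $F_j$ is non-increasing. During a step, $P_j$ increases by the initial value of $F_j$, minus the transfers at indices $i\leq j$, minus $1$ if there is a rebound at $j$.

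A rebound from type $(3,0,1)$ has transfer $1$. By (c) above, a rebound from type $(2,1,0)$ cannot follow another rebound at the same index. So there are at most $T/2+O(1)$ rebounds at $j$, with a constant independent of the partial walk.

If the conclusion fails, then $F_j\geq2j+1$ at time $T$ for some $j<N$, and hence at all times after the last insertion. So $P_j\geq(2j+\frac12)T-O(1)$. But Lemma \ref{gaps} gives $P_j\leq\frac jN P_N=2jT+O(1)$, which is a contradiction for large $T$.
\end{proof}

\section{Weight diagrams, cap diagrams and webs}

\subsection{Weight diagrams and decomposition numbers.}
Two subsets $I_\vee(\lambda),I_\wedge(\lambda)$ of $\ZZ$ determine a \emph{weight diagram} $x_\lambda$. An integer is labelled $\times$ if it lies in both, $\circ$ if it lies in neither, and $\vee$ or $\wedge$ if it lies only in the corresponding set. Deleting all labels $\circ$ and $\times$ leaves the \emph{word} of $\lambda$.

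To form the \emph{cap diagram} $c_\lambda$, repeatedly join by a cap a $\vee$ and a $\wedge$ to its right which are separated in the word only by letters already joined. The remaining letters are \emph{rays}. They read $\wedge\cdots\wedge\vee\cdots\vee$, and none lies under a cap. Set $D_{\lambda\lambda'}=1$ if $x_{\lambda'}$ arises from $x_\lambda$ by exchanging the two labels on each of a (possibly empty) set of caps of $c_\lambda$. Otherwise set $D_{\lambda\lambda'}=0$. This matrix is unitriangular. We use the same notation for words.

For a finite set $A\subset\ZZ$ and a set $J$ of $|A|$ indices, let $a_A(z_J)=\det(z_j^\alpha)$, with $\alpha\in A$ decreasing and $j\in J$ increasing. We need three known results.

\textbf{Category $\mathcal O$.} Let $N=r+s$, and let $\Lambda(r,s)$ be the set of $\lambda\in\ZZ^N$ with $\lambda_1\geq\cdots\geq\lambda_r$ and $\lambda_{r+1}\geq\cdots\geq\lambda_N$. Put
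$$I_\vee(\lambda)=\{\lambda_i+N-i: i\leq r\},\qquad I_\wedge(\lambda)=\{\lambda_i+N-i:i>r\}.$$
For $J\subseteq[N]=\{1,\ldots,N\}$ of size $r$, write
$$a^J_\lambda(z)=a_{I_\vee(\lambda)}(z_J)\,a_{I_\wedge(\lambda)}(z_{J^c}).$$
The parabolic Verma module $\Delta(\lambda)$ for $\gl(N)$ has simple head $L(\lambda)$. Its character is $a_\lambda^{[r]}/\prod_{i<j}(z_i-z_j)$, expanded in the $z_j/z_i$ with $i\leq r<j$. By \cite[Theorem 1.1]{BS3} and \cite[Theorem 5.2]{BS1},
\begin{equation}\label{decO}
[\Delta(\lambda'):L(\lambda)]=D_{\lambda\lambda'}.
\end{equation}
Let $\bar\lambda$ be the sequence of the $\lambda_i+N-i$ in increasing order, and let $\deg(\lambda)$ be the number of labels $\times$ in $x_\lambda$.

\textbf{The superalgebra $\gl(m|n)$.} For a dominant weight $\lambda=(a_1,\ldots,a_m\,|\,b_1,\ldots,b_n)$ put
$$I_\vee(\lambda)=\ZZ\setminus\{i-m-a_i\},\qquad I_\wedge(\lambda)=\{b_j-j+1\}.$$
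The Kac module $K(\lambda)$ has simple head $L(\lambda)$ and character $s_a(x)s_b(y)\prod_{i,j}(1+y_j/x_i)$. By \cite[Theorems 1.1 and 2.1]{BS4},
\begin{equation}\label{decS}
[K(\lambda'):L(\lambda)]=D_{\lambda\lambda'}.
\end{equation}
(To obtain the diagrams used there, reflect ours and exchange $\vee$ with $\wedge$ and $\circ$ with $\times$.)

\textbf{Deligne's category.} The indecomposable objects $R(\lambda)$ of $\underline{\rm Rep}(GL_\delta)$ are indexed by bipartitions $\lambda=(\lambda^\bullet,\lambda^\circ)$. Put
$$I_\vee(\lambda)=\{i-\lambda^\circ_i:i\geq1\},\qquad I_\wedge(\lambda)=\{\lambda^\bullet_j+\delta-j+1:j\geq1\}.$$
Let $N^\nu_{\lambda\mu}$ be the multiplicity of $R(\nu)$ in $R(\lambda)\otimes R(\mu)$. By \cite[Sections 6 and 7]{CW},
\begin{equation}\label{decD}
\sum_\nu N^\nu_{\lambda\mu}D_{\nu\nu'}=\sum_{\lambda',\mu'}D_{\lambda\lambda'}D_{\mu\mu'}\Gamma^{\nu'}_{\lambda'\mu'}.
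\end{equation}
Here Koike's coefficients \cite{Ko} are given in terms of classical Littlewood--Richardson coefficients by
\begin{equation}\label{koike}
\Gamma^\nu_{\lambda\mu}=\sum_{\alpha,\beta,\gamma,\epsilon,\eta,\theta}
c^{\lambda^\bullet}_{\epsilon\alpha}\,c^{\mu^\circ}_{\epsilon\beta}\,
c^{\lambda^\circ}_{\gamma\eta}\,c^{\mu^\bullet}_{\gamma\theta}\,
c^{\nu^\bullet}_{\alpha\theta}\,c^{\nu^\circ}_{\beta\eta}.
\end{equation}

\subsection{Webs.}
Take a triangle, and call its left, right and bottom sides $1$, $2$ and $3$ respectively. A \emph{web} is an oriented trivalent plane graph in the triangle, with every vertex a source or a sink. Closed loops are allowed. Edges may end on the sides, and these ends are the \emph{legs}, each either \emph{incoming} or \emph{outgoing}.

A \emph{colouring} gives each edge a colour in $\{1,2,3\}$, with different colours at each vertex. On side $c$, outgoing legs must have colour $c$ and incoming legs must not. Label an incoming leg on side $c$ by $\vee$ if its colour is $c+1$, and by $\wedge$ if it is $c+2$ (modulo $3$). Read side $1$ upwards, side $2$ downwards and side $3$ from left to right. We write $W(\alpha,\beta,\gamma)$ for the number of colourings of $W$ giving the words $\alpha,\beta,\gamma$ on sides $1,2,3$.

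The following rules are checked by listing the local colourings. The first is Kuperberg's \cite{Ku}. The others concern two adjacent legs on one side.

\begin{itemize}
\item[(W1)] A closed loop may be deleted with a factor $3$. A two-sided face may be replaced by a single edge with a factor $2$. A four-sided face may be replaced by the sum of the two planar ways of joining its four outer edges in pairs.
\item[(W2)] If the legs are the ends of one edge, or are outgoing and meet at a vertex, there is no colouring.
\item[(W3)] Suppose that the legs, one incoming and one outgoing, bound a face together with a single further edge, so that they form an H. Removing this H exchanges the order of the incoming and outgoing legs and does not change the numbers $W(\alpha,\beta,\gamma)$.
\item[(W4)] Suppose that the legs are incoming and meet at a vertex, so that they form a Y. Removing this Y leaves one outgoing leg. The two legs must be labelled $\vee\wedge$ or $\wedge\vee$, and for either choice the colourings correspond to those of the new web. When applying this rule we \emph{record a cap} between the two legs.
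\end{itemize}

We also use two operations in the other direction. Gluing an H to adjacent incoming and outgoing legs exchanges them, by (W3). Gluing a Y to two adjacent incoming legs replaces them by one outgoing leg, and sums over their labellings $\vee\wedge$ and $\wedge\vee$.

\subsection{From webs to cap diagrams.}
Let $\gamma$ be a word labelling the incoming legs on side $3$ of $W$. We define the \emph{closure} $W^\gamma$ as follows. For each cap of $\gamma$, innermost first, make its two legs adjacent by gluing H's, and then glue a Y to them.

Next take the rays labelled $\wedge$, from left to right. Bring each to the left end of side $3$ by gluing H's, and attach to it a source whose other edges end on sides $1$ and $3$. This forces the colour $2$. Treat the rays labelled $\vee$ in the same way at the right end, using sides $3$ and $2$. The web $W^\gamma$ has no incoming legs on side $3$, and by construction
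\begin{equation}\label{closure}
W^\gamma(\alpha,\beta)=\sum_{\gamma'}D_{\gamma\gamma'}W(\alpha,\beta,\gamma').
\end{equation}

\begin{lem}\label{terminal}
Let $U$ be a web with no incoming legs on side $3$, to which none of {\rm(W1)--(W4)} applies. Then each component of $U$ either is a single edge joining two different sides, or has only outgoing legs.
\end{lem}

\begin{proof}
Closed components are excluded by (W1), applied to an innermost one \cite{Ku}. Consider on its own a component with $v\geq1$ vertices, $e$ internal edges and $l$ legs. Then $3v=2e+l$, and there are $e-v+1$ internal faces and $l$ boundary faces. If $n(\phi)$ is the number of vertices around a face $\phi$, then $\sum n(\phi)=3v$. Therefore
\begin{equation}\label{euler}
\sum_{\phi\text{ internal}}(6-n(\phi))+\sum_{\phi\text{ boundary}}(3-n(\phi))=6.
\end{equation}
By (W1), every term in the first sum is at most $0$. Every term in the second is at most $2$. By (W2)--(W4), it is at most $0$ if the face lies between two legs which are adjacent in $U$ on one side.

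If some component had all its legs on one side, there would be such a component whose legs are consecutive in $U$. It cannot be a single edge, by (W2). So at most one term of (\ref{euler}) is positive, which is impossible.

Hence every component meets at least two sides. Its consecutive legs on one side are then adjacent in $U$. So only faces between different sides contribute positively to (\ref{euler}). A component with a vertex must therefore meet all three sides, and $n(\phi)$ is $1$ or $3$ for each of its boundary faces. As these numbers are odd, all its legs have the same orientation. Those on side $3$ are outgoing.
\end{proof}

Now let $U$ be any web with no incoming legs on side $3$. Apply (W1)--(W4) for as long as possible, discarding a term whenever (W2) applies. This terminates, since each other rule removes vertices or a loop.

Each final term determines two words $\alpha,\beta$ on the original incoming legs. A recorded cap is labelled $\vee\wedge$. Each remaining leg is joined to another side by Lemma \ref{terminal}, which forces its label. The \emph{multiplicity} of the term is the product of the factors from (W1) and the number of colourings of the final web.

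\begin{defn}
Let $\langle U\rangle_{\alpha,\beta}\in\ZZ_{\geq0}$ be the sum of the multiplicities of the final terms giving the words $\alpha,\beta$.
\end{defn}

\begin{prop}\label{read}
For all words $\alpha',\beta'$ we have
$$U(\alpha',\beta')=\sum_{\alpha,\beta}\langle U\rangle_{\alpha,\beta}D_{\alpha\alpha'}D_{\beta\beta'}.$$
In particular, $\langle U\rangle_{\alpha,\beta}$ does not depend on the order of the reductions.
\end{prop}

\begin{proof}
Consider a final term. Its recorded caps do not cross, and no remaining incoming leg lies under one. On side $1$, planarity puts the legs joined to side $3$ (label $\wedge$) before those joined to side $2$ (label $\vee$). On side $2$, it puts those joined to side $1$ (label $\wedge$) before those joined to side $3$ (label $\vee$). So the recorded caps are exactly the caps of $\alpha$ and $\beta$. By (W1)--(W4), the term contributes its multiplicity times $D_{\alpha\alpha'}D_{\beta\beta'}$. The last statement holds because $D$ is unitriangular.
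\end{proof}

\subsection{The web of a walk.}
Let $\mu,\nu,\kappa\in\Lambda(r,s)$ and $S\in\Omega(\bar\mu,\bar\nu,\bar\kappa)$. Draw the $N$ lines, oriented from side $1$ to side $2$, and record the events of $S$ from left to right. For a rung $E^{(k)}$ at $i$, draw an edge of load $k$ from line $i$ to line $i+1$. For a rung $F$, draw an edge of load $1$ from line $i+1$ to line $i$. For an insertion, draw an edge of load $1$ from side $3$ to line $1$. Each segment of a line carries its current load.

Now erase the edges of load $0$ or $3$, reverse those of load $2$, and smooth the bivalent vertices. This gives a web with $N$ incoming legs on each side. In reading order they correspond to the entries of $\bar\mu$, $\bar\nu$ and $\bar\kappa$.

A colouring of this web amounts to giving each edge of load $k$ a set of $k$ colours, so that sets split and merge disjointly. Here a reversed edge of colour $c$ receives the complement of $\{c\}$.

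Finally, for each $\times$ in $x_\mu$, $x_\nu$ or $x_\kappa$, glue a Y to the two corresponding legs. The result is the web $W_S$. Its incoming legs correspond to the letters of the words of $\mu$, $\nu$ and $\kappa$. From now on we denote a weight and its word by the same symbol.

\section{A walk formula for tensor products}

\subsection{The rule.}
A tensor product of two modules in category $\mathcal O$ need not have finite length. Its composition multiplicities are nevertheless finite, and are determined by its character.

\begin{thm}\label{main}
For all $\mu,\nu,\kappa\in\Lambda(r,s)$ we have
$$[L(\mu)\otimes L(\nu):L(\kappa)]=2^{-\deg(\mu)-\deg(\kappa)}\sum_{S\in\Omega(\bar\mu,\bar\nu,\bar\kappa)}\wt(S)\,\langle W_S^\kappa\rangle_{\mu,\nu}.$$
Every term is non-negative, and only finitely many are non-zero.
\end{thm}

\begin{example}
Let $r=s=1$, $\bar\mu=\bar\nu=(0,1)$ and $\kappa=(-2,2)$. Then $\bar\kappa=(-1,2)$ and the word of $\kappa$ is $\vee\wedge$. There are two walks. Both have $p=(1,1)$ and $f=(2,1)$ at time $0$, so their next move is special. One makes the second special move. The other rebounds and then makes a move with $k=1$. Each has weight $\frac13$.

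The first web consists of two Y's, one joining the two legs on side $1$ to side $3$, and one doing the same for side $2$. The second web differs from it by a two-sided face. After closure, (W4) records a cap on each of sides $1$ and $2$ and leaves a single vertex. So the multiplicity is $\frac13+\frac23=1$ when both words are $\vee\wedge$, that is, when $\mu=\nu=(-1,1)$. It is $0$ when $\mu$ or $\nu$ is the zero weight.
\end{example}

To prove the theorem we start with standard modules. Let $M^\kappa_{\mu\nu}$ be the coefficient of $\ch\Delta(\kappa)$ in $\ch\Delta(\mu)\ch\Delta(\nu)$. For $J\subseteq[N]$, write $\CT_J$ for the constant term after expansion in the $z_k/z_j$ with $j\in J$, $k\notin J$. The character formula gives
\begin{equation}\label{M}
M^\kappa_{\mu\nu}=\frac1{r!\,s!}\CT_{[r]}\frac{a^{[r]}_\mu(z)\,a^{[r]}_\nu(z)\,a^{[r]}_\kappa(z^{-1})}{\prod_{i<j}(z_i-z_j)}.
\end{equation}
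We will write this as the value of an alternating functional on the initial state, and follow that value along the walks.

\subsection{An alternating functional.}
Let $\mathcal R=\QQ[z_1^{\pm1},\ldots,z_N^{\pm1}]$ and $\mathcal A=\mathcal R[u]/\prod_k(u-z_k)$. The element $u$ is invertible in $\mathcal A$. Put $e_i=\prod_{k<i}(u-z_k)$, so that $e_1=1$, $e_{N+1}=0$ and
\begin{equation}\label{advance}
u^{1-t}e_i=z_i\,u^{-t}e_i+u^{-t}e_{i+1}.
\end{equation}
The matrix $(e_i(z_j))$ is upper triangular, with determinant $V=\prod_{k<j}(z_j-z_k)$. Hence its minors $e_{I,J}$ satisfy
\begin{equation}\label{minors}
e_{I,J}\,e_{I^c,J^c}=\begin{cases}V&\text{if }I=J,\\0&\text{otherwise.}\end{cases}
\end{equation}

For $J\subseteq[N]$ of size $k$, let $\ev_J(h_1\wedge\cdots\wedge h_k)=\det(h_l(z_j))$, with $j\in J$ increasing. Taking all products over $\mathcal R$, define a $\QQ$-linear functional on $\bigwedge^r\mathcal A\otimes\bigwedge^N\mathcal A\otimes\bigwedge^s\mathcal A$ by
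$$\Phi(v_1\otimes v_2\otimes v_3)=\sum_{|J|=r}\CT_J\frac{a^J_\nu(z)\,\ev_J(v_1)\,\ev_{[N]}(v_2)\,\ev_{J^c}(v_3)}{V^2}.$$
The factors $z_j-z_k$ with $j,k$ both in $J$, or both in $J^c$, cancel from the denominator, so this is well defined.

The symmetric group permutes the $z_j$ and fixes $u$. Under a permutation, the signs from reordering the columns of $\ev_J$ and $\ev_{J^c}$ cancel those from $a_\nu^J$. Only the sign from $\ev_{[N]}$ remains, so
\begin{equation}\label{alt}
\Phi(\sigma v)=\sgn(\sigma)\Phi(v).
\end{equation}
In particular, $\Phi$ vanishes on any vector fixed by a transposition.

Give the entries of $\bar\mu$ the colours $2$ and $3$, according as they come from $I_\vee(\mu)$ or $I_\wedge(\mu)$. Give those of $\bar\kappa$ the colours $1$ and $2$ in the same way. Equal entries may be ordered in either way, so there are $2^{\deg(\mu)+\deg(\kappa)}$ choices. Fix one.

A \emph{coloured state} is a state, at a given stage of a partial walk, with a set of $f_i$ colours on each line $i$. Initially line $i$ has the colour of $\bar\mu_i$. Each line also has a time $t_i$. In the step from $t-1$ to $t$, the time $t_N$ advances in the first stage, and $t_i$ advances with the move at $i$.

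To a coloured state we attach the vector $z^p\,v_1\otimes v_2\otimes v_3$, where $v_c$ is the wedge product of the following elements in order:
\begin{itemize}
\item the $u^{-t}$, with $t$ running in decreasing order over the entries of $\bar\kappa$ of colour $c$ which have not yet been inserted;
\item the $u^{-t_i}e_i$, with $i$ running in increasing order over the lines carrying $c$.
\end{itemize}
The first stage of a step leaves this vector unchanged, by (\ref{advance}). So does an insertion, since $e_1=1$. If the inserted colour is already on line $1$, the vector is zero.

\subsection{The effect of a move.}
The next result explains Definition \ref{moves}.

\begin{prop}\label{local}
Consider a coloured state in a partial walk at which a move at $i$ is due. Its value under $\Phi$ is the weighted sum of the values of the coloured states obtained from all moves at $i$ and all ways of carrying colours along their rungs.
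\end{prop}

\begin{proof}
Let the type be $(a,b,g)$. Put $\xi=z_i$ and $\eta=z_{i+1}$, and let $\sigma$ exchange them. Before the move, use the elements
$$x=u^{1-t}e_i,\qquad y=\eta\,u^{-t}e_{i+1}=u^{1-t}e_{i+1}-u^{-t}e_{i+2}$$
for lines $i$ and $i+1$. After the move, use $x'=u^{-t}e_i$ and $y'=u^{-t}e_{i+1}$. Then
$$\sigma x=x,\qquad\sigma y=y+(\xi-\eta)x,$$
and the same holds for $x',y'$. All other factors in the wedge products are fixed by $\sigma$.

Let $E^{(k)}$ be the sum over all ways of moving $k$ colours from line $i$ to line $i+1$, and let $F^{(k)}$ move colours the other way. These are the divided powers of $\mathfrak{sl}_2$-generators $E$ and $F$. For a wedge product $v$ written in either pair of elements, we get
\begin{equation}\label{exchange}
\sigma v=\sum_k(\xi-\eta)^kF^{(k)}v.
\end{equation}
Write $\equiv$ for equality modulo $\sigma$-fixed vectors. This relation is preserved on multiplying by a $\sigma$-fixed monomial, and implies equality under $\Phi$. We always have $v\equiv-\sigma v$. If $F^2v=0$, this gives $2v\equiv(\eta-\xi)Fv$ and $\xi Fv\equiv-\eta Fv$. Thus
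\begin{equation}\label{basic}
v\equiv\eta Fv\qquad\text{whenever }F^2v=0.
\end{equation}

Up to a $\sigma$-fixed monomial, our coloured state is $\eta^gv$, with $v$ written in $x,y$. Let $w$ be the same product written in $x',y'$. Since $x=\xi x'+y'$ and $y=\eta y'$, we have
\begin{equation}\label{free}
\eta^gv=\sum_k\xi^{a-k}\eta^{g+b}E^{(k)}w.
\end{equation}
The exponents in the $k$th term differ by $g'=g-a+b+k$. By Lemma \ref{gaps} there are five cases.

\textbf{Case 1.} $g\geq a-b$. This includes the type $(1,2,-1)$. Every term of (\ref{free}) has $g'\geq0$ and is an ordinary move of weight $1$.

\textbf{Case 2.} $g=0$, $a>b$ and $(a,b)\neq(2,1)$. Then $b=0$ or $a=3$. So $Fv=0$, and $v\equiv0$ by (\ref{basic}).

\textbf{Case 3.} $g=a-b-1>0$. Here $Fw=0$ and $FEw=(a-b)w$. By (\ref{basic}),
$$Ew\equiv(a-b)\eta w\equiv-(a-b)\xi w.$$
Up to a $\sigma$-fixed monomial, the terms $k=0,1$ of (\ref{free}) therefore sum to
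$$\xi w+Ew\equiv\frac g{a-b}\,Ew.$$
The other terms have $g'>0$. This gives the ordinary moves with their weights.

\textbf{Case 4.} The type is $(2,1,0)$. Then $v\equiv\eta Fv$ by (\ref{basic}). The right-hand side is a sum of coloured states of type $(3,0,1)$ with the same $p$. So after a rung $F$ we are in the next case.

\textbf{Case 5.} The type is $(3,0,1)$. Put $w_k=E^{(k)}w$. By (\ref{exchange}),
$$\sigma w_1=w_1+3(\xi-\eta)w,\qquad\sigma w_2=w_2+2(\xi-\eta)w_1+3(\xi-\eta)^2w.$$
It follows that
$$\xi^2w\equiv-\eta^2w,\qquad\xi w_1\equiv-\eta w_1+3\eta^2w,\qquad w_2\equiv(\eta-\xi)w_1\equiv2\eta w_1-3\eta^2w.$$
Hence $\xi^2w+\xi w_1+w_2\equiv\eta w_1-\eta^2w\equiv\frac13(w_2+\eta w_1)$. So (\ref{free}) becomes
$$\eta v\equiv\eta w_3+\tfrac13\xi\eta\,w_2+\tfrac13\xi\eta^2\,w_1,$$
which gives the three special moves.

It remains to show that $\Phi$ vanishes on a blocked state of this type. Suppose first that $p_{i+2}=p_{i+1}$ and $f_{i+2}\leq1$, and put $\zeta=z_{i+2}$. Up to a symmetric factor, the monomial in $\xi,\eta,\zeta$ is $\eta\zeta$. Line $i$ carries every colour, so a colour on line $i+2$ contributes
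$$x\wedge u^{-1}(u-\xi)(u-\eta)x=x\wedge ux+\xi\eta\,x\wedge u^{-1}x.$$
Thus the vector is a combination of $\eta\zeta$ and $\xi\eta^2\zeta$, with coefficients symmetric in $\xi,\eta,\zeta$. Each term is fixed by a transposition.

Suppose instead that $p_{i-1}=p_i$ and $f_{i-1}\geq2$. Put $\theta=z_{i-1}$ and $x_0=u^{1-t}e_{i-1}$. A colour on both lines $i-1$ and $i$ contributes $x_0\wedge ux_0$. There is at most one other colour, and it contributes $ux_0-\theta x_0$. Thus the vector is a combination of $\eta$ and $\theta\eta$, with coefficients symmetric in $\theta,\xi,\eta$. Again each term is fixed by a transposition.
\end{proof}

\subsection{The two ends of a walk.}

\begin{lem}\label{start}
If $t_0$ is sufficiently negative, the value of $\Phi$ on the initial coloured state is $M^\kappa_{\mu\nu}$.
\end{lem}

\begin{proof}
Let $I$ be the set of lines of colour $2$, so $|I|=r$. For $K\subseteq[N]$ put $Z_K=\prod_{k\in K}z_k$ and $\varepsilon_K=(-1)^{\#\{k<l\,:\,k\in K,\ l\notin K\}}$. Then
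$$\ev_J(v_1)=a_{I_\vee(\kappa)}(z_J^{-1}),\qquad\ev_{J^c}(v_3)=Z_{J^c}^{-t_0}e_{I^c,J^c},$$
and Laplace expansion gives
$$\ev_{[N]}(v_2)=\sum_{|K|=r}\varepsilon_K\,a_{I_\wedge(\kappa)}(z_{K^c}^{-1})\,Z_K^{-t_0}e_{I,K}.$$
As $z^p=z^{\bar\mu}Z_{[N]}^{t_0}$, the term indexed by $(J,K)$ depends on $t_0$ only through $(Z_K/Z_J)^{-t_0}$.

To compute $\CT_J$ term by term, expand $V^{-2}$ for a total order on the variables in which those in $J$ are the largest. The total degree in the variables $z_{J^c}$ is then bounded below. If $K\neq J$, the factor $(Z_K/Z_J)^{-t_0}$ has degree at least $-t_0$ in these variables. So the term vanishes for $t_0$ sufficiently negative. By (\ref{minors}), only $K=J=I$ remains, and we obtain
$$\varepsilon_I\CT_I\big(z^{\bar\mu}\,a_\nu^I(z)\,a^I_\kappa(z^{-1})/V\big).$$

Put $\varepsilon=(-1)^{\binom r2+\binom s2}$. In (\ref{M}), antisymmetry lets us replace $a_\mu^{[r]}/r!s!$ by $\varepsilon$ times its monomial with increasing exponents in both groups of variables. Renaming these groups as $z_I$ and $z_{I^c}$ turns that monomial into $z^{\bar\mu}$ and the denominator into $\varepsilon\varepsilon_IV$. So the two expressions agree.
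\end{proof}

\begin{lem}\label{end}
Consider a coloured state reached at a time $T\geq\bar\kappa_N$.\\
{\rm(i)} If $f_1+\cdots+f_j<2j$ for some $j$, its value under $\Phi$ is $0$.\\
{\rm(ii)} If $f=(2,\ldots,2)$, then the lines in some set $I$ carry $\{1,2\}$ and the others carry $\{2,3\}$. The value is $1$ if
$$\{2T-p_i:i\in I\}=I_\vee(\nu)\quad\text{and}\quad\{2T-p_i:i\notin I\}=I_\wedge(\nu),$$
and is $0$ otherwise.
\end{lem}

\begin{proof}
(i) In each term of the product of the three determinants, each $z_k$ is substituted into exactly two factors. Since $e_i(z_k)=0$ for $k<i$, a non-zero term requires $f_{j+1}+\cdots+f_N\leq2(N-j)$. The total load is $2N$, so there is no such term.

(ii) Colour $2$ occurs $N$ times, so it lies on every line. By (\ref{minors}), the value is the constant term of $z^pZ_{[N]}^{-2T}a^I_\nu(z)$. The numbers $2T-p_i$ are weakly decreasing by Lemma \ref{gaps}. So only the diagonal terms of the determinants in $a_\nu^I$ can contribute.
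\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are finitely many weights $\mu',\nu',\kappa'\in\Lambda(r,s)$ with sequences $\bar\mu,\bar\nu,\bar\kappa$. Choose $t_0$ so that Lemma \ref{start} holds for all of them. Then choose $T\geq\bar\kappa_N$ as in Lemma \ref{long}.

Apply Proposition \ref{local} at every move from time $t_0$ to time $T$. By Lemmas \ref{long} and \ref{end}, the contributions which remain are those of walks, with colourings giving $\nu'$ on side $2$. Averaging over the choices made in Section 4.2, we obtain
$$M^{\kappa'}_{\mu'\nu'}=2^{-\deg(\mu)-\deg(\kappa)}\sum_S\wt(S)\,W_S(\mu',\nu',\kappa'),$$
where $S$ runs over the finitely many walks from time $t_0$ to time $T$.

Multiply by $D_{\kappa\kappa'}$ and sum over $\kappa'$. By (\ref{decO}), the left-hand side becomes
$$[\Delta(\mu')\otimes\Delta(\nu'):L(\kappa)]=\sum_{\alpha,\beta}[L(\alpha)\otimes L(\beta):L(\kappa)]\,D_{\alpha\mu'}D_{\beta\nu'}.$$
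By (\ref{closure}) and Proposition \ref{read}, the right-hand side becomes
$$2^{-\deg(\mu)-\deg(\kappa)}\sum_{\alpha,\beta}\sum_S\wt(S)\,\langle W_S^\kappa\rangle_{\alpha,\beta}\,D_{\alpha\mu'}D_{\beta\nu'}.$$
Since $D$ is unitriangular, the formula holds with the sum restricted to these walks. It holds equally for arbitrarily large time intervals, and all terms are non-negative. Hence all other walks contribute zero.
\end{proof}

\section{Tensor products and restriction of simple modules}

\subsection{Tensor products for $\gl(m|n)$.}
Tensoring with the Berezinian, of weight $(1,\ldots,1|-1,\ldots,-1)$, shifts weight diagrams one place to the left. By twisting with its powers, we may assume that the three weights in question have all $a_i\leq0$. For such a weight $\lambda=(a|b)$, let $\pi=\pi(\lambda)$ be the transpose of the partition $(-a_m,\ldots,-a_1)$. For large $r$ put
$$\lambda^\natural=(-\pi_r,\ldots,-\pi_1,b_1,\ldots,b_n)\in\Lambda(r,n).$$

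\begin{thm}\label{super}
Let $\mu,\nu,\kappa$ be dominant weights for $\gl(m|n)$, normalised as above. For all sufficiently large $r$, the multiplicity $[L(\mu)\otimes L(\nu):L(\kappa)]$ is given by the formula of Theorem \ref{main} for $\mu^\natural,\nu^\natural,\kappa^\natural$.
\end{thm}

\begin{proof}
This uses only the character form of super duality \cite{CWZ,CL}, for which we include the argument. Let $d=|\pi(\kappa)|$ and $r\geq d$. Work modulo terms of degree greater than $d$ in $z_1^{-1},\ldots,z_r^{-1}$, respectively in the $x_i^{-1}$. Only finitely many pairs $(\pi,b)$ then enter the computation, independently of $r$. Take $r\geq b_1$ for all of them.

There is a ring homomorphism $\psi$ sending $s_\pi(z_1^{-1},\ldots,z_r^{-1})$ to $s_{\pi^T}(x^{-1})$ and $z_{r+j}$ to $y_j$. By the Cauchy identities it sends $\ch\Delta(\lambda^\natural)$ to $\ch K(\lambda)$, and it kills the standard characters with $\pi_1>m$. The composition factors of the latter modules also have $\pi_1>m$. So, by unitriangularity, $\psi$ kills the simple characters with $\pi_1>m$.

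After a shift by $1-n$, the diagram of $\lambda^\natural$ is obtained from $x_\lambda$ by intersecting $I_\vee(\lambda)$ with the interval $[1-m,r]$. For our weights, $I_\vee(\lambda)$ contains every integer outside this interval, and no element of $I_\wedge(\lambda)$ exceeds $r$. So any cap exchanged in passing between two of them lies in the interval. The caps inside an interval depend only on the labels in it. Hence $D_{\lambda\lambda'}=D_{\lambda^\natural\lambda'^\natural}$.

By (\ref{decO}) and (\ref{decS}), $\psi$ therefore sends $\ch L(\lambda^\natural)$ to $\ch L(\lambda)$. Applying it to $\ch L(\mu^\natural)\ch L(\nu^\natural)$ gives the result.
\end{proof}

\subsection{Restriction to Levi subalgebras.}
Let $\mathfrak l=\gl(m_1|n_1)\oplus\gl(m_2|n_2)$, where $m=m_1+m_2$ and $n=n_1+n_2$. Let $(\lambda,\mu)$ be a dominant weight for $\mathfrak l$. For large $\ell$, shift $x_\lambda$ by $\ell$ places to the left and juxtapose it with $x_\mu$. That is, take the union of the two sets $I_\wedge$ and the intersection of the two sets $I_\vee$. This is the diagram of a weight $\lambda\sqcup_\ell\mu$ for $\gl(m|n)$.

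\begin{thm}\label{levi}
For all sufficiently large $\ell$ we have
$$[\res_{\mathfrak l}L(\nu):L(\lambda)\boxtimes L(\mu)]=[L(\nu)\otimes L(0\sqcup_\ell0):L(\lambda\sqcup_\ell\mu)].$$
So these branching multiplicities are given by Theorem \ref{super}.
\end{thm}

\begin{proof}
We can write
$$\ch K(\lambda)=\omega_{m|n}\,a_{\ZZ\setminus I_\vee(\lambda)}(x^{-1})\,a_{I_\wedge(\lambda)}(y),$$
where $\omega_{m|n}$ is a rational function independent of $\lambda$. Let $B$ be the character of the Berezinian of $\gl(m_1|n_1)$, and define
$$\mathcal I(h)=\pm\,\omega_{m|n}\sum_w\sgn(w)\,w\!\left(\frac{B^\ell h}{\omega_{m_1|n_1}\omega_{m_2|n_2}}\right).$$
Here $w$ runs over coset representatives for the Weyl group of $\mathfrak l$ in that of $\gl(m|n)$. By Laplace expansion, one choice of sign gives
$$\mathcal I(\ch K(\lambda')\ch K(\mu'))=\ch K(\lambda'\sqcup_\ell\mu')$$
whenever $\ell$ is large compared with $\lambda'$ and $\mu'$. Also $\mathcal I(gh)=g\,\mathcal I(h)$ when $g$ is a character of $\gl(m|n)$.

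Expand every character in Kac characters, in order of increasing degree in $y$. The map $\mathcal I$ shifts this degree by a constant. The multiplicities in the theorem involve only terms within a fixed distance, in degree, of the leading terms. So they involve a finite set of pairs $(\lambda',\mu')$, independent of $\ell$.

For these pairs and large $\ell$, the caps of $\lambda'\sqcup_\ell\mu'$ are those of $\lambda'$ and $\mu'$. The composition factors of $K(\lambda'\sqcup_\ell\mu')$ in our range arise by moving labels a bounded distance, so they are again juxtapositions. Thus the matrix $D$ factorises in this range. By (\ref{decS}), $\mathcal I$ sends $\ch L(\lambda')\ch L(\mu')$ to $\ch L(\lambda'\sqcup_\ell\mu')$ in this range. In particular it sends $1$ to $\ch L(0\sqcup_\ell0)$. The identity $\mathcal I(\ch L(\nu))=\ch L(\nu)\,\mathcal I(1)$ now gives the result.
\end{proof}

\subsection{Restriction for the walled Brauer algebra.}
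The algebra $B_{r,s}(\delta)$ is the endomorphism algebra of $V^{\otimes r}\otimes(V^*)^{\otimes s}$ in $\underline{\rm Rep}(GL_\delta)$, where $V$ is now the generating object. Its simple modules $L_{r,s}(\lambda)$ are indexed by the summands $R(\lambda)$ of this object. For a bipartition $\lambda$ of size $|\lambda|=|\lambda^\bullet|+|\lambda^\circ|\leq n$, define a weight for $\gl(n|n)$ by
$$\lambda^{(n)}=\big(-(\lambda^\circ)^T_n,\ldots,-(\lambda^\circ)^T_1\ \big|\ \lambda^\bullet_1+\delta,\ldots,\lambda^\bullet_n+\delta\big).$$

\begin{thm}\label{walled}
Let $\delta\in\ZZ$, let $\lambda,\mu,\nu$ be bipartitions, and let $n\geq\max(|\lambda|+|\mu|,|\nu|,1)$. Then
$$N^\nu_{\lambda\mu}=[\res_{\gl(n|n)\oplus\gl(n|n)}L(\nu^{(2n)}):L(\lambda^{(n)})\boxtimes L(\mu^{(n)})].$$
Whenever the three simple modules below are defined, this number also equals
$$[\res L_{r_1+r_2,s_1+s_2}(\nu):L_{r_1,s_1}(\lambda)\boxtimes L_{r_2,s_2}(\mu)].$$
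Hence both multiplicities are given, without cancellation, by Theorems \ref{levi}, \ref{super} and \ref{main}.
\end{thm}

\begin{proof}
Let $e_\lambda$ and $e_\mu$ be primitive idempotents with images $R(\lambda)$ and $R(\mu)$. Both $N^\nu_{\lambda\mu}$ and the last multiplicity equal the rank of $e_\lambda\otimes e_\mu$ on $L_{r_1+r_2,s_1+s_2}(\nu)$. It remains to prove the first equality.

Let $k\in\{n,2n\}$ and consider bipartitions of size at most $n$. The sets $I_\vee$ for $\lambda$ and $\lambda^{(k)}$ agree from $1-k$ onwards, and the sets $I_\wedge$ agree from $\delta-k+1$ onwards. Below these bounds, each of the four sets is independent of $\lambda$. Exchanging the labels on a cap alters both $I_\vee$ and $I_\wedge$ at both of its ends. So any cap exchanged in passing between two of our weights lies where the diagrams agree. This shows that $D_{\lambda\lambda'}=D_{\lambda^{(k)}\lambda'^{(k)}}$.

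Now split the variables as $x=(x',x'')$ and $y=(y',y'')$ in $\ch K(\nu'^{(2n)})$. Expand its two Schur functions by the classical Littlewood--Richardson rule. Expand $\prod(1+y'_j/x''_i)$ and $\prod(1+y''_j/x'_i)$ by the dual Cauchy identity. By (\ref{koike}), the coefficient of $\ch K(\lambda'^{(n)})\ch K(\mu'^{(n)})$ is $\Gamma^{\nu'}_{\lambda'\mu'}$.

Every weight of these Kac modules has $a_i\leq0$ and $b_j\geq\delta$, so their composition factors again come from bipartitions. Neither restriction nor passage to a composition factor decreases the total size. By (\ref{decS}), the branching multiplicities therefore satisfy the equations (\ref{decD}) for $|\nu'|\leq n$. As $D$ is unitriangular, they equal the $N^\nu_{\lambda\mu}$.
\end{proof}

\end{document}
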